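\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Non-equidistribution of phase shifts for partially transparent obstacles}
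\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the high-frequency distribution of the phase shifts of a smooth, strictly convex obstacle in $\R^d$ which splits rays without refracting them. The limit is the density of states of an explicit unitary matrix defined along the orbits of the billiard map, and it is never uniform. Gell-Redman and Ingremeau, who proved equidistribution for the Dirichlet condition, asked whether it can fail in obstacle scattering. Our result shows that it fails for every obstacle in this class. For a jump in impedance the limit is an arcsine law, the same for all shapes. For a thin shell it is given by a discrete Schr\"odinger operator whose potential is the cosine of the successive angles of incidence, and it distinguishes the ball from all other shapes. Convergence holds unconditionally after averaging in the frequency, and without averaging when periodic billiard orbits have measure zero.
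\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex domain with smooth, positively curved boundary and outward normal $\nu$. Fix a constant $c>0$ and a function $\alpha\in C^\infty(\p\Omega)$ with $\alpha\ge0$. For $k>0$ we consider the transmission problem
\begin{equation}\label{eq:problem}
(\Delta+k^2)u=0\ \text{ in }\R^d\setminus\p\Omega,\qquad
u_+=u_-,\quad \p_\nu u_+-c\,\p_\nu u_-=k\alpha u\ \text{ on }\p\Omega,
\end{equation}
where $+$ and $-$ denote limits from outside and from inside. When $\alpha=0$, this describes a body with the same wave speed as its surroundings but a different impedance. When $c=1$, it describes a thin semi-transparent shell, modelled by the potential $k\alpha\,\delta_{\p\Omega}$.

Each $\phi_{in}\in C^\infty(\Sph^{d-1})$ determines exactly one solution of \eqref{eq:problem} of the form
$$
u(x)=|x|^{-(d-1)/2}\big(e^{-ik|x|}\phi_{in}(-\hat x)+e^{ik|x|}\phi_{out}(\hat x)\big)+O(|x|^{-(d+1)/2}),\qquad \hat x=x/|x|.
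$$
The \emph{scattering matrix} $S(k)\phi_{in}=e^{i\pi(d-1)/2}\phi_{out}$ is unitary on $L^2(\Sph^{d-1})$, and $S(k)-1$ is of trace class. Its eigenvalues $e^{i\beta_{k,n}}$, repeated with multiplicity, are the \emph{phase shifts}. For a continuous function $f$ on $\Sph^1$ vanishing near $1$, we set
\begin{equation}\label{eq:muk}
\la\mu_k,f\ra=\Big(\frac{2\pi}{k}\Big)^{d-1}\sum_n f(e^{i\beta_{k,n}}).
\end{equation}

For the Dirichlet condition, Gell-Redman and Ingremeau \cite{GRI} showed that $\mu_k$ converges to the uniform measure of mass $\omega_{d-1}\Vol(\p\Omega)$, provided that periodic billiard orbits have measure zero. Here $\omega_{d-1}$ is the volume of the unit ball of $\R^{d-1}$. They asked whether equidistribution can fail in obstacle scattering. We compute the limit of $\mu_k$ for \eqref{eq:problem}, and find that it is never uniform.

To describe the limit, let $X=\{(y,\eta)\in T^*\p\Omega:|\eta|<1\}$, with its symplectic volume $d\rho$, so that $\Vol(X)=\omega_{d-1}\Vol(\p\Omega)$. Let $\kappa:X\to X$ be the billiard map, and let $a=\sqrt{1-|\eta|^2}$ be the cosine of the angle of incidence. The reflection and transmission coefficients of the interface are the following functions on $X$:
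\begin{equation}\label{eq:fresnel}
r=\frac{(c-1)a-i\alpha}{(c+1)a+i\alpha},\qquad r'=\frac{(1-c)a-i\alpha}{(c+1)a+i\alpha},\qquad t=1+r',\qquad t'=1+r.
\end{equation}
For $\rho\in X$, write $r_j=r(\kappa^j\rho)$, and likewise for other functions on $X$. The \emph{ray scattering matrix} $\sS_\rho$ is the matrix on $\ell^2(\Z)$ with entries
\begin{equation}\label{eq:ray}
\sS_\rho(l,j)=\begin{cases}
t'_{l+1}\,r_l\,r_{l-1}\cdots r_{j+1}\,t_j, & l\ge j,\\
r'_j, & l=j-1,\\
0, & l<j-1,
\end{cases}
\end{equation}
where the product of the $r$'s is empty if $l=j$. It is unitary for almost every $\rho$ (Lemma \ref{lem:unitary}). Its \emph{density of states} is the measure $\mu$ on $\Sph^1$, of mass $\Vol(X)$, given by
$$
\la\mu,f\ra=\int_X\la\delta_0,f(\sS_\rho)\delta_0\ra\,d\rho .
$$

\begin{theorem}\label{th:main}
Let $f$ be continuous on $\Sph^1$ and vanish near $1$. Then
\begin{equation}\label{eq:avg}
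\lim_{K\to\infty}\frac1K\int_K^{2K}\la\mu_k,f\ra\,dk=\la\mu,f\ra.
\end{equation}
If the periodic points of $\kappa$ have measure zero, then
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\la\mu_k,f\ra=\la\mu,f\ra.
\end{equation}
Unless $c=1$ and $\alpha\equiv0$, in which case there is no obstacle, the restriction of $\mu$ to $\Sph^1\setminus\{1\}$ is not a multiple of arc length.
\end{theorem}

\begin{remark}
The hypothesis in \eqref{eq:limit} is the one made in \cite{GRI}. It holds for generic and for analytic convex domains \cite{PS,SV}. By the recent preprint \cite{Plane}, it holds for every smooth domain in the plane.
\end{remark}

In the two physical cases the measure $\mu$ takes a more familiar form. For the second of them, suppose that $\alpha>0$ and consider the discrete Schr\"odinger operators
$$
(H_{\rho,\lambda}\psi)(j)=\psi(j+1)+\psi(j-1)+\lambda\,\frac{a_j}{\alpha_j}\,\psi(j),\qquad \psi\in\ell^2(\Z).
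$$
Their integrated density of states is $\mathcal N(\lambda,E)=\int_X\la\delta_0,1_{(-\infty,E)}(H_{\rho,\lambda})\delta_0\ra\,d\rho$.

\begin{theorem}\label{th:explicit}
\textup{(i)} Let $\alpha=0$ and $c\ne1$, so that $r=(c-1)/(c+1)$. Then $\mu$ is supported on the arc $\{e^{i\beta}:|\beta|<\pi,\ |\sin(\beta/2)|\le|r|\}$, where
\begin{equation}\label{eq:arcsine}
d\mu=\omega_{d-1}\Vol(\p\Omega)\,\frac{\cos(\beta/2)}{\sqrt{r^2-\sin^2(\beta/2)}}\,\frac{d\beta}{2\pi}.
\end{equation}
\textup{(ii)} Let $c=1$ and $\alpha>0$. Then $\mu$ has no atoms, and for $0<\phi<2\pi$,
\begin{equation}\label{eq:ids}
\mu\big(\{e^{i\beta}:0<\beta<\phi\}\big)=\mathcal N\big(4\sin(\phi/2),\,-2\cos(\phi/2)\big).
\end{equation}
\end{theorem}

The uniform law of \cite{GRI} is the limit of \eqref{eq:arcsine} as $|r|\to1$, and of \eqref{eq:ids} as $\alpha\to\infty$. Both the uniform law and \eqref{eq:arcsine} see the obstacle only through the area of its boundary. The law \eqref{eq:ids} sees the billiard dynamics, and this has the following consequence for the inverse problem.

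\begin{theorem}\label{th:ball}
Let $c=1$, and let $\alpha\ge2$ be constant. If $\Omega$ has the same limit measure on $\Sph^1\setminus\{1\}$ as a ball, then $\Omega$ is a translate of that ball. For a given $\Omega$, the same conclusion holds for all constants $\alpha>0$ outside a discrete subset of $(0,\infty)$.
\end{theorem}

\subsubsection*{Relation to other works}
The study of phase shifts through the traces of powers of a quantized map goes back to Zelditch \cite{Z}. It gave equidistribution for compactly supported semiclassical potentials \cite{GRHZ,I} and for Dirichlet obstacles \cite{GRI}. In all of these works the scattering matrix quantizes a single canonical transformation, and the traces are small because that transformation has few periodic points. Non-uniform laws are known for potentials at high energy \cite{BP} and for potentials with polynomial decay \cite{GRH}, where they come from rays that are only slightly perturbed. The mechanism here is different. Reflection off the outside of $\Omega$ moves a line one step backwards along a billiard orbit, and reflection inside moves it one step forwards along the same orbit. A branching ray can therefore return to its starting line without any orbit being periodic.

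Ray splitting has been studied for eigenvalues and eigenfunctions on compact manifolds (see \cite{SV,JSS}), and for resonances of thin barriers \cite{G}. We know of no earlier limit law for the phase shifts of a penetrable obstacle. The reduction to a boundary operator which quantizes the billiard map is due to Bogomolny \cite{B}, and we use its rigorous form from \cite{HZ,G}. Matrices of the shape \eqref{eq:ray} are the GGT matrices of the theory of orthogonal polynomials on the unit circle. In that theory, \eqref{eq:arcsine} is the law which Geronimus found for constant coefficients \cite{S}.

Our results are restricted to convex bodies with the same wave speed as the exterior. If the speeds differ, inner and outer reflections follow different maps, and we do not treat that case.

\subsubsection*{Organisation of the paper}
Section \ref{sec:dynamics} describes the branching rays and the matrix $\sS_\rho$. Section \ref{sec:tools} expresses $S(k)$ through boundary operators, and describes these up to errors of small rank. Such errors absorb the glancing rays, so no resolvent estimate is needed. Theorem \ref{th:main} is proved in Section \ref{sec:main}, and Theorems \ref{th:explicit} and \ref{th:ball} in Section \ref{sec:explicit}. Two lemmas of semiclassical analysis are left to the appendix.

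\section{Classical dynamics and the ray scattering matrix}\label{sec:dynamics}

To $\rho=(y,\eta)\in X$ we attach the oriented line through $y$ with direction $\eta-a\nu_y$. It enters $\Omega$ at $\rho$ and leaves at $\kappa(\rho)$. This identifies $X$ with the set of lines meeting $\Omega$.

Fix $\rho$, and number the lines so that the $j$-th one is attached to $\kappa^j\rho$. A ray arriving from infinity along the $j$-th line is either reflected onto line $j-1$, with amplitude $r'_j$, or enters $\Omega$, with amplitude $t_j$. In the second case it may be reflected at $\kappa^{j+1}\rho,\dots,\kappa^l\rho$ before it leaves along line $l$. This gives the entries \eqref{eq:ray}. From \eqref{eq:fresnel},
\begin{equation}\label{eq:flux}
1-|r|^2=1-|r'|^2=c|t|^2=|t'|^2/c=\frac{4ca^2}{(c+1)^2a^2+\alpha^2}>0 .
\end{equation}

\begin{lemma}\label{lem:unitary}
For almost every $\rho\in X$, the matrix $\sS_\rho$ is unitary.
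\end{lemma}

\begin{proof}
By \eqref{eq:flux} and Poincar\'e recurrence, $\prod_{j>m}|r_j|=\prod_{j<m}|r_j|=0$ for all $m$, for almost every $\rho$. Let $\psi$ be finitely supported, and put $w_l=\sqrt c\,\sum_{j\le l}r_l\cdots r_{j+1}t_j\psi(j)$. Then
$$
\begin{pmatrix}(\sS_\rho\psi)(l-1)\\ w_l\end{pmatrix}
=\begin{pmatrix}r'_l & t'_l/\sqrt c\\ \sqrt c\,t_l & r_l\end{pmatrix}
\begin{pmatrix}\psi(l)\\ w_{l-1}\end{pmatrix}.
$$
The $2\times2$ matrix is unitary by \eqref{eq:fresnel}, and $w_l\to0$ as $l\to\pm\infty$. Summing the squared norms over $l$ shows that $\sS_\rho$ is an isometry. The same argument, with the adjoint $2\times 2$ matrices and the orbit run backwards, applies to $\sS_\rho^*$.
\end{proof}

We record two algebraic facts, valid for any bounded sequences $r,r'$, with $t=1+r'$ and $t'=1+r$. First, each factor in a power of \eqref{eq:ray} lowers the index by at most one. Hence, for $p\ge1$,
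\begin{equation}\label{eq:local}
\sS_\rho^p(0,0)\text{ is a fixed polynomial in the }r_j,\ r'_j\text{ with }|j|\le p+1 .
\end{equation}
Second, let $(\sT\psi)(j)=\psi(j-1)$, and let sequences act by multiplication. If $\sup_j|r_j|<1$, then
\begin{equation}\label{eq:closed}
\begin{aligned}
\sS_\rho&=\sT^*r'+(1+\sT^*r\sT)(1-r\sT)^{-1}(1+r')\\
&=1+(1+\sT^*)(1-r\sT)^{-1}(r'+r\sT).
\end{aligned}
\end{equation}
The first line is \eqref{eq:ray}, summed as a Neumann series. The second follows from it by rearranging terms, with no use of commutation or of $\sT^*\sT=1$.

\section{Tools for the proof of Theorem \ref{th:main}}\label{sec:tools}

We write $h=1/k$, and use the semiclassical calculus on $\p\Omega$ as in \cite{Zw}. Error terms $O(\cdot)$ refer to the $L^2$ operator norm, and $\|\cdot\|_1$ is the trace norm.

\subsection{A boundary representation of the scattering matrix}
For $f\in L^2(\Sph^{d-1})$, let
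$$
U_f(x)=2^{-1/2}(2\pi h)^{-(d-1)/2}\int_{\Sph^{d-1}}e^{ix\cdot\theta/h}f(\theta)\,d\theta,\qquad Ef=U_f|_{\p\Omega},\qquad E'f=h\,\p_\nu U_f|_{\p\Omega}.
$$
Let $R_\pm=(-\Delta-k^2\mp i0)^{-1}$. For $\sigma\in L^2(\p\Omega)$, viewed as a measure on $\p\Omega$, define $V$ and $N$ by the usual jump relations
$$
kR_+\sigma|_{\p\Omega}=V\sigma,\qquad \p_\nu(R_+\sigma)_\pm=(\mp\tfrac12+N)\sigma .
$$
The operators $V$ and $N$ are compact, and $E,E',V,N$ have norms bounded by a power of $k$. Stone's formula reads $k(R_+-R_-)\sigma=iU_{E^*\sigma}$. Hence, with a bar denoting conjugation of the kernel,
\begin{equation}\label{eq:stone}
V-\overline V=iEE^*,\qquad N-\overline N=iE'E^*.
\end{equation}

\begin{lemma}\label{lem:rep}
Let $M=\frac{1+c}2+(c-1)N+\alpha V$ and $B=\alpha E+(c-1)E'$. Then $M$ is invertible, and
\begin{equation}\label{eq:rep}
S(k)=1-iE^*M^{-1}B.
\end{equation}
\end{lemma}

\begin{proof}
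By the jump relations, $u=U_f+kR_+\sigma$ solves \eqref{eq:problem} if and only if $M\sigma=-Bf$. Suppose that $M\sigma=0$. Then $\sigma$ is smooth by ellipticity, and $u=kR_+\sigma$ is an outgoing solution. Since $c$ and $\alpha$ are real, Green's formula in $\Omega$ gives $\im\int_{\p\Omega}\bar u\,\p_\nu u_+=0$. By Rellich's theorem, $u=0$ outside $\Omega$. Thus $u_-$ has zero Cauchy data, so $u=0$ and $\sigma=0$. The Fredholm alternative shows that $M$ is invertible.

Finally, $u=U_{f+iE^*\sigma}+kR_-\sigma$. So $u$ has the incoming part of $U_f$ and the outgoing part of $U_{f+iE^*\sigma}$. Since the free scattering matrix is the identity, $S(k)f=f+iE^*\sigma$.
\end{proof}

\subsection{Negligible operators}
Let $\varepsilon\in(0,1/2)$ be a parameter, which stays fixed as $h\to0$. We call a family of operators \emph{negligible} if it has the form
$$
F+R,\qquad \rank F\le C\varepsilon h^{1-d}\ \text{ for small }h,\qquad \|R\|\to0,
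$$
with $C$ independent of $\varepsilon$. No bound on $\|F\|$ is required. We write $A\simeq A'$ if $A-A'$ is negligible. Two rules follow at once.
\begin{itemize}
\item If $A_1\simeq A_1'$ and $A_2\simeq A_2'$, with $A_1'$ and $A_2'$ bounded as $h\to0$, then $A_1A_2\simeq A_1'A_2'$.
\item If $A$ is invertible, $A\simeq A'$, and $A'^{-1}$ is bounded as $h\to0$, then $A^{-1}\simeq A'^{-1}$.
\end{itemize}
For the second rule, write $A=A'+R+F$, and note that $A^{-1}-(A'+R)^{-1}$ has rank at most $\rank F$. By Lemma \ref{lem:small}, a polynomially bounded operator becomes negligible when it is multiplied by a cutoff supported in a set of volume $O(\varepsilon)$. The main example of such a set is the glancing region
$$
\mathcal G=\{(y,\eta)\in T^*\p\Omega:\ 1-\varepsilon\le|\eta|\le1+\varepsilon\}.
$$

\subsection{The boundary operators away from glancing}
Choose $\chi\in C_c^\infty(X;[0,1])$ equal to $1$ for $|\eta|\le1-\varepsilon$, and let $\mathcal K=\bigcup_{|j|\le1}\kappa^j(\supp\chi)$. Choose $\delta>0$ with $a>\delta$ on $\mathcal K$. Let $\psi\in C^\infty(\R;[0,1])$ vanish near $(-\infty,0]$ and equal $1$ on $[\delta,\infty)$. We set
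$$
W_\pm f(y)=(2\pi h)^{-(d-1)/2}\int_{\Sph^{d-1}}e^{iy\cdot\theta/h}\,|\theta\cdot\nu_y|^{1/2}\,\psi(\pm\theta\cdot\nu_y)f(\theta)\,d\theta,\qquad W=W_-,\qquad T=W_+W_-^*.
$$
The mixed Hessian of $y\cdot\theta$ on $\p\Omega\times\Sph^{d-1}$ has determinant $\pm\,\theta\cdot\nu_y$. Thus $W_-$ and $W_+$ are Fourier integral operators, associated with the maps sending a line to its point of entry and to its point of exit. Their principal symbols have modulus $\psi(a)$. It follows that $T$ is associated with $\kappa$, that $\|W\|,\|T\|\le1+O(h)$, and that
\begin{equation}\label{eq:microunitary}
WW^*=1+O(h)\ \text{ near }\mathcal K,\qquad T\text{ is unitary up to }O(h)\text{ from }\kappa^{-1}(\supp\chi)\text{ to }\supp\chi,
\end{equation}
both in the microlocal sense.

For the layer operators we use the following known description; see \cite[\S4]{HZ} and \cite[Chapter 4]{G}. Let $g_0$ be the function equal to $i/(2a)$ for $|\eta|<1$, and to $\frac12(|\eta|^2-1)^{-1/2}$ for $|\eta|>1$. If $b$ is a symbol of order zero vanishing near $\{|\eta|=1\}$, then
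\begin{equation}\label{eq:layer}
\Op(b)V\Op(b)=\Op(b^2g_0)+F_V+O(h),\qquad \Op(b)N\Op(b)=F_N+O(h),
\end{equation}
where $F_V$ and $F_N$ are Fourier integral operators of order zero associated with $\kappa$, compactly microlocalized in $X\times X$.

Let $\tilde a>0$ be smooth on $T^*\p\Omega$, constant near infinity, and equal to $a$ on $\mathcal K$. Let $g$ be a symbol of order zero with $\re g\ge0$, equal to $g_0$ on $\mathcal K$ and outside $\mathcal G$. From now on we write a symbol in place of its quantization when no confusion can arise.

\begin{lemma}\label{lem:model}
We have
\begin{align*}
E&\simeq(2\tilde a)^{-1/2}(1+T)W, & E'&\simeq i(\tilde a/2)^{1/2}(T-1)W,\\
V&\simeq g+i(2\tilde a)^{-1/2}T(2\tilde a)^{-1/2}, & N&\simeq-\tfrac12\,\tilde a^{1/2}T\,\tilde a^{-1/2}.
\end{align*}
\end{lemma}

\begin{proof}
Insert $1=\psi(\theta\cdot\nu)+\psi(-\theta\cdot\nu)+\psi_0(\theta\cdot\nu)$ in the integrals defining $E$ and $E'$. The term with $\psi_0$ has its range microlocalized in $\mathcal G$, and so is negligible. Up to $O(h)$, the other two terms give
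\begin{equation}\label{eq:EW}
(2a)^{-1/2}(W_++W_-)\quad\text{for }E,\qquad i(a/2)^{1/2}(W_+-W_-)\quad\text{for }E'.
\end{equation}
Within $X$, the functions $a$ and $\tilde a$ differ only on a set of volume $O(\varepsilon)$. Moreover, the principal symbol of $W_+-TW=W_+(1-W_-^*W_-)$ is supported over the image under $\kappa$ of such a set. This proves the first line.

Now take $b$ in \eqref{eq:layer} to vanish near $\mathcal G$, and to equal $1$ outside a set of volume $O(\varepsilon)$. Then $V\simeq\Op(b)V\Op(b)$, and likewise for $N$, so it remains to identify $F_V$ and $F_N$. Multiply \eqref{eq:stone} by $\Op(b)$ on both sides. By \eqref{eq:EW}, the right-hand sides become, between these cutoffs and up to $O(h)$,
$$
i(2a)^{-1/2}(2+T+T^*)(2a)^{-1/2}\qquad\text{and}\qquad-\tfrac12a^{1/2}(T-T^*)a^{-1/2}.
$$
On the left, $\overline{F_V}$ and $\overline{F_N}$ are associated with $\kappa^{-1}$. The graphs of $\kappa$, $\kappa^{-1}$ and the identity are pairwise disjoint over $\{\eta\neq0\}$, which is dense in $X$. Comparing principal symbols on the graph of $\kappa$ gives the second line.
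\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

The theorem will follow from a trace formula.

\begin{proposition}\label{prop:trace}
Let $p\in\Z$. Then $(2\pi h)^{d-1}\Tr(S(k)^p-1)$ is bounded as $k\to\infty$. Its average over $k\in[K,2K]$ converges, as $K\to\infty$, to
$$
\int_X\big(\sS_\rho^p(0,0)-1\big)\,d\rho .
$$
If the periodic points of $\kappa$ have measure zero, it converges to the same limit without averaging.
\end{proposition}

We first approximate $S(k)$ by a quantization of \eqref{eq:closed}. Put
$$
A=\Op(\chi r)T,\qquad A'=\Op(\chi r'),\qquad Z=(1+T^*)(1-A)^{-1}(A'+A).
$$
By \eqref{eq:flux}, there is $q=q(\varepsilon)<1$ such that $\|A\|\le q$ for small $h$, so $Z$ is well defined.

\begin{lemma}\label{lem:approx}
Let $S_\varepsilon=1+W^*ZW$. There is a constant $C$, independent of $\varepsilon$, such that
$$
\limsup_{h\to0}\|S_\varepsilon\|\le C,\qquad \limsup_{h\to0}\,h^{d-1}\|S(k)-S_\varepsilon\|_1\le C\varepsilon .
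$$
\end{lemma}

\begin{proof}
\emph{Step 1: the norm.} As in \eqref{eq:closed},
\begin{equation}\label{eq:1Z}
1+Z=T^*A'+(1+T^*A)(1-A)^{-1}(1+A').
\end{equation}
We have $1+\chi r=(1-\chi)+\chi t'$ and $1+\chi r'=(1-\chi)+\chi t$. So \eqref{eq:flux} gives
$$
|1+\chi r|^2+|1+\chi r'|^2\le C_0(1-|\chi r|^2),
$$
with $C_0$ depending only on $c$. By \eqref{eq:microunitary} and Egorov's theorem, the operators $T^*A$, $A^*A$ and $AA^*$ have principal symbols $(\chi r)\circ\kappa$, $|\chi r|^2\circ\kappa$ and $|\chi r|^2$. By G\aa rding's inequality, for small $h$,
$$
(1+T^*A)^*(1+T^*A)\le2C_0(1-A^*A),\qquad (1+A')(1+A')^*\le2C_0(1-AA^*).
$$
For any $A$ with $\|A\|<1$, the operator $-A^*+(1-A^*A)^{1/2}(1-A)^{-1}(1-AA^*)^{1/2}$ is a contraction. Indeed, it is a value of the characteristic function of $A^*$ \cite[Chapter VI]{NF}. So the last term in \eqref{eq:1Z} has norm at most $4C_0$, and the first bound follows.

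\emph{Step 2: $S(k)\simeq S_\varepsilon$.} Let $m=\frac{1+c}2+\alpha g$. Its real part is at least $\frac{1+c}2$. On $\mathcal K$ we have
$$
2am=(c+1)a+i\alpha,\qquad -mr=\frac{i\alpha}{2a}-\frac{c-1}2 .
$$
Lemma \ref{lem:model} therefore gives
$$
M\simeq\tilde a^{1/2}\,m\,(1-A)\,\tilde a^{-1/2}.
$$
The right-hand side has a bounded inverse as $h\to0$, so the inverses are equivalent as well. Using \eqref{eq:fresnel}, the same lemma gives
$$
-iB\simeq(2\tilde a)^{-1/2}\Big[\big((1-c)\tilde a-i\alpha\big)+\big((c-1)\tilde a-i\alpha\big)T\Big]W\simeq(2\tilde a)^{1/2}\,m\,(A'+A)W .
$$
When these expressions and the one for $E^*$ are inserted in \eqref{eq:rep}, the factors $m$ and the powers of $\tilde a$ and of $2$ cancel. We obtain $S(k)\simeq1+W^*ZW$.

\emph{Step 3: the trace norm.} Let $\Pi$ be the projection onto spherical harmonics of degree at most $\Lambda k$, where $\Lambda>\sup_{\Omega}|x|$ is fixed. Its rank is $O(h^{1-d})$. By non-stationary phase, $B(1-\Pi)$ and $W(1-\Pi)$ are $O(h^\infty)$ in trace norm. By Step 2, $M^{-1}$ is the sum of a bounded operator and an operator of rank $O(\varepsilon h^{1-d})$. Hence $(S(k)-S_\varepsilon)(1-\Pi)$ is the sum of an operator of rank $O(\varepsilon h^{1-d})$ and one of trace norm $O(h^\infty)$. Applying Step 2 to $(S(k)-S_\varepsilon)\Pi$, we find
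$$
S(k)-S_\varepsilon=F+R,\qquad \rank F\le C\varepsilon h^{1-d},\qquad \|R\|=o(1),\qquad \|R\|_1=o(h^{1-d}).
$$
Since $S(k)$ is unitary, Step 1 shows that $\|F\|$ is bounded independently of $\varepsilon$ for small $h$. Thus $\|F\|_1\le C\varepsilon h^{1-d}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
By unitarity we may take $p\ge1$. Lemma \ref{lem:approx} gives
\begin{equation}\label{eq:compare}
\limsup_{h\to0}\,h^{d-1}\big|\Tr(S(k)^p-S_\varepsilon^p)\big|\le C_p\,\varepsilon .
\end{equation}
Fix $\varepsilon$. The operator $Z$ has trace norm $O(h^{1-d})$, which proves the boundedness assertion. Its range is microlocalized in $\mathcal K$, so \eqref{eq:microunitary} and the cyclicity of the trace give
$$
\Tr(S_\varepsilon^p-1)=\Tr\big((1+Z)^p-1\big)+o(h^{1-d}).
$$
Replacing $(1-A)^{-1}$ by $\sum_{j<J}A^j$ changes the right-hand side by $O(q^Jh^{1-d})$. After this replacement, $(1+Z)^p-1$ is a finite sum of words in $T$, $T^*$, $\Op(\chi r)$ and $\Op(\chi r')$. We call the number of factors $T$, minus the number of factors $T^*$, the \emph{degree} of a word.

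By Lemma \ref{lem:word}, words of non-zero degree contribute $o(h^{1-d})$ on average. They contribute $o(h^{1-d})$ without averaging if periodic points have measure zero.

In every word, each $T$ has a symbol supported in $\supp\chi$ immediately to its left, and each $T^*$ has one immediately to its right. So \eqref{eq:microunitary} applies to all these factors. By Egorov's theorem, a word of degree zero is then a compactly microlocalized pseudodifferential operator. Its principal symbol at $\rho$ is the $(0,0)$ entry of the same word in the matrices $\sT$, $\sT^*$, $\chi r$, $\chi r'$ along the orbit of $\rho$. Its trace is $(2\pi h)^{1-d}$ times the integral of this symbol, up to $O(h^{2-d})$. The matrix words of non-zero degree have zero diagonal.

Let $J\to\infty$ and use \eqref{eq:closed}. We find that $(2\pi h)^{d-1}\Tr(S_\varepsilon^p-1)$ converges, in the sense stated, to
$$
\int_X\big(\sS_{\rho,\chi}^p(0,0)-1\big)\,d\rho ,
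$$
where $\sS_{\rho,\chi}$ is \eqref{eq:ray} with $r,r'$ replaced by $\chi r,\chi r'$. By \eqref{eq:local}, the integrand is bounded independently of $\varepsilon$, and it converges pointwise to $\sS_\rho^p(0,0)-1$ as $\varepsilon\to0$. Together with \eqref{eq:compare}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For each $p$, the function $|z-1|^2z^p$ on $\Sph^1$ is a linear combination of the functions $z^l-1$. By Proposition \ref{prop:trace}, the positive measures $|z-1|^2\mu_k$ have bounded mass, and their moments converge to those of $|z-1|^2\mu$, with or without averaging as the case may be. So they converge weakly in the same sense. Testing against the continuous function $f/|z-1|^2$ gives \eqref{eq:avg} and \eqref{eq:limit}.

For the last assertion, the first moment of $\mu$ is
\begin{equation}\label{eq:first}
\int z\,d\mu=\int_X t_0\,t'_1\,d\rho=\int_X\frac{4c\,a_0a_1}{\big((c+1)a_0+i\alpha_0\big)\big((c+1)a_1+i\alpha_1\big)}\,d\rho .
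\end{equation}
The integrand has argument in $(-\pi,0]$, and the argument is negative where $\alpha_0>0$. So if $\alpha\not\equiv0$, the first moment is not real. It would be real if $\mu$ were a multiple of arc length plus an atom at $1$. If $\alpha\equiv0$, the assertion follows from Theorem \ref{th:explicit}(i).
\end{proof}

\section{Proof of Theorems \ref{th:explicit} and \ref{th:ball}}\label{sec:explicit}

\begin{proof}[Proof of Theorem \ref{th:explicit}\textup{(i)}]
Here $r'=-r$ is constant. By \eqref{eq:closed}, $\sS_\rho=(1-r\sT^*)(1-r\sT)^{-1}$ for every $\rho$. Hence $\mu/\Vol(X)$ is the law of
$$
e^{i\beta}=\frac{1-re^{-i\vartheta}}{1-re^{i\vartheta}},\qquad \beta=2\arg(1-re^{-i\vartheta})\in(-\pi,\pi),
$$
when $\vartheta$ is uniformly distributed on $\R/2\pi\Z$. Put $\vartheta'=\vartheta+\beta/2$. Then $\sin(\beta/2)=r\sin\vartheta'$, so $\vartheta=\vartheta'-\arcsin(r\sin\vartheta')$. This is a diffeomorphism of the circle. The form $d\arcsin(r\sin\vartheta')$ integrates to zero against any continuous function of $\sin\vartheta'$. So $\sin(\beta/2)$ has the law of $r\sin\vartheta'$ with $\vartheta'$ uniform, which is \eqref{eq:arcsine}.
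\end{proof}

\begin{proof}[Proof of Theorem \ref{th:explicit}\textup{(ii)}]
Here $r=r'=-i/(v+i)$, where $v=2a/\alpha$. Let $\sS^{(L)}$ be the matrix \eqref{eq:ray} in which $r_j$ and $r'_j$ are replaced by $0$ for $j\notin\{1,\dots,L\}$. It is unitary, and differs from the identity only on the sites $0,\dots,L$. We restrict it to these sites. By \eqref{eq:local}, the measures
$$
\mu^{(L)}=\frac1L\int_X\ \sum_{z\in\sigma(\sS^{(L)})}\delta_z\ d\rho,
$$
with eigenvalues counted with multiplicity, converge weakly to $\mu$ as $L\to\infty$.

Define $\sE:\C^{L+1}\to\C^L$ by $(\sE\psi)(j)=\psi(j)+\psi(j-1)$ for $1\le j\le L$. Let $\sT_L$ be the restriction of $\sT$ to the sites $1,\dots,L$, and put $\sM=v+i(1+\sT_L)$. Then \eqref{eq:closed} reads $\sS^{(L)}=1-i\sE^*\sM^{-1}\sE$. The map $Y=\sM^{-1}\sE$ is onto, and
$$
Y^*\sM Y=Y^*\sE=i\big(1-\sS^{(L)*}\big).
$$
Consequently, $Y^*\big(\re\sM+\cot(\phi/2)\im\sM\big)Y$ is a function of $\sS^{(L)}$. It vanishes on the eigenvalue $1$. On an eigenvalue $e^{i\beta}$ with $0<\beta<2\pi$, it takes the value
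$$
2\sin^2(\beta/2)\big(\cot(\phi/2)-\cot(\beta/2)\big),
$$
which is negative exactly when $\beta<\phi$. By Sylvester's law of inertia, the number of eigenvalues with $0<\beta<\phi$ equals the number of negative eigenvalues of
$$
2\sin(\phi/2)\big(\re\sM+\cot(\phi/2)\im\sM\big)=e^{i\phi/2}\sT_L+e^{-i\phi/2}\sT_L^*+4\sin(\phi/2)\frac a\alpha+2\cos(\phi/2).
$$
Conjugation by a diagonal unitary matrix removes the factors $e^{\pm i\phi/2}$. So this is the number of eigenvalues below $-2\cos(\phi/2)$ of $H_{\rho,4\sin(\phi/2)}$, restricted to the sites $1,\dots,L$.

The function $\mathcal N$ is continuous in $E$. Indeed, eigenspaces of $H_{\rho,\lambda}$ have dimension at most two, so the invariance of $d\rho$ bounds any jump by $2\Vol(X)/L$ for every $L$ (this is the argument of \cite{DS}). It is jointly continuous because $a/\alpha$ is bounded. Comparing moments, we conclude that
$$
\mu^{(L)}\big(\{e^{i\beta}:0<\beta<\phi\}\big)\longrightarrow\mathcal N\big(4\sin(\phi/2),-2\cos(\phi/2)\big).
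$$
The limit is continuous in $\phi$. It tends to $\mathcal N(0,-2)=0$ as $\phi\to0$, and to $\mathcal N(0,2)=\Vol(X)$ as $\phi\to2\pi$. Since $\mu$ has mass $\Vol(X)$, it has no atoms and satisfies \eqref{eq:ids}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ball}]
Since $\mu$ has no atom at $1$, its restriction to $\Sph^1\setminus\{1\}$ determines its mass and its first moment. The mass determines $\Vol(\p\Omega)$. Here $t=t'=2a/(2a+i\alpha)$. By \eqref{eq:first} and the invariance of $d\rho$,
$$
\int z\,d\mu=\int_Xt^2\,d\rho-\frac12I(\alpha),\qquad I(\alpha)=\int_X(t-t\circ\kappa)^2\,d\rho .
$$
The integral of $t^2$ depends on $\Omega$ only through $\Vol(\p\Omega)$. For a ball, $a\circ\kappa=a$ and $I(\alpha)=0$. So if $\Omega$ has the limit measure of a ball, then the two boundaries have the same area, and $I(\alpha)=0$.

Write $t=\frac12(1+e^{-2i\gamma})$, where $\tan\gamma=\alpha/(2a)$ and $0<\gamma<\pi/2$. Then
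$$
(t_0-t_1)^2=-e^{-2i(\gamma_0+\gamma_1)}\sin^2(\gamma_0-\gamma_1).
$$
If $\alpha\ge2$, then $\pi<2(\gamma_0+\gamma_1)<2\pi$ almost everywhere. Hence $\im I(\alpha)<0$ unless $a\circ\kappa=a$. Since $I$ is analytic in $\alpha>0$, its zeros are discrete unless $a\circ\kappa=a$.

It remains to see that $a\circ\kappa=a$ forces $\Omega$ to be a ball. The condition says that $(\nu_x+\nu_y)\cdot(x-y)=0$ for all $x,y\in\p\Omega$. Place the origin at the centroid of $\p\Omega$, and integrate over $y\in\p\Omega$. Since $\int\nu_y=\int y=0$, we find that $\nu_x\cdot x$ is constant. So the support function of $\Omega$ is constant, and $\Omega$ is a ball. Its radius is fixed by $\Vol(\p\Omega)$.
\end{proof}

\appendix

\section{Cutoffs and traces}

\begin{lemma}\label{lem:small}
If $b\in C_c^\infty(T^*\p\Omega)$ has support of volume at most $\varepsilon$, then $\Op(b)=F+O(h^\infty)$, where $\rank F\le C\varepsilon h^{1-d}$ for small $h$. The constant $C$ depends only on $d$.
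\end{lemma}

\begin{proof}
Choose $\tilde b\in C_c^\infty(T^*\p\Omega;[0,1])$ equal to $1$ near $\supp b$, with support of volume at most $2\varepsilon$. Let $Q$ be a self-adjoint quantization of $\tilde b$, and let $\varphi\in C_c^\infty((\frac12,\frac32))$ equal $1$ near $1$. By the functional calculus, $\Op(b)=\varphi(Q)\Op(b)+O(h^\infty)$. The rank of $\varphi(Q)$ is at most $4\Tr Q^2=4(2\pi h)^{1-d}\big(\int\tilde b^2+o(1)\big)$.
\end{proof}

\begin{lemma}\label{lem:word}
Let $P$ be a word of degree $j\ne0$ in $T$, $T^*$ and operators $\Op(b)$ with $b\in C_c^\infty(X)$. Then $h^{d-1}\Tr P$ is bounded, and its average over $k\in[K,2K]$ tends to zero as $K\to\infty$. If the fixed points of $\kappa^j$ have measure zero, then $h^{d-1}\Tr P\to0$.
\end{lemma}

\begin{proof}
The operator $P$ is a Fourier integral operator associated with $\kappa^j$, compactly microlocalized in $X\times X$. Its trace norm and its squared Hilbert--Schmidt norm are therefore $O(h^{1-d})$.

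Suppose that the fixed points have measure zero. Choose $b_0\in C_c^\infty(X;[0,1])$, with support of volume less than $\varepsilon'$, equal to $1$ near the fixed points in the microsupport of $P$. Then $\Tr(1-\Op(b_0))P=O(h^\infty)$ by non-stationary phase. By the Cauchy--Schwarz inequality, $\limsup h^{d-1}|\Tr\Op(b_0)P|\le C\sqrt{\varepsilon'}$. Letting $\varepsilon'\to0$ proves the last assertion.

For the average, write out the kernels of all the factors in local coordinates. Then $\Tr P$ is a finite sum of terms $k^l\int e^{ik\Phi(z)}u(z)\,dz$, where $\Phi$ is real, $u$ is compactly supported, and neither depends on $k$. A critical point of $\Phi$ in $\supp u$ corresponds to a closed path along a billiard orbit. At such a point, each factor $T$ contributes to $\Phi$ the length of its chord, each $T^*$ contributes minus that length, and each $\Op(b)$ contributes zero. Chords traversed in both directions cancel. So $|\Phi|$ is the total length of $|j|$ consecutive chords, which is not zero.

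We may therefore split $u$ into a part on which $d\Phi\ne0$ and a part on which $\Phi\ne0$. The first contributes $O(k^{-\infty})$. The second contributes $O(K^{-\infty})$ after integration against $k^{1-d}\varphi(k/K)\,dk$, for any $\varphi\in C_c^\infty((0,\infty))$. Since $h^{d-1}\Tr P$ is bounded, we may let $\varphi$ approach the indicator function of $[1,2]$.
\end{proof}

\end{document}
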